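\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\done}{\qquad $\Box$\bigskip}

\begin{document}

\title{Spectrality of Curves and Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure $\mu$ on $\R^d$ is {\it spectral} if $L^2(\mu)$ has an orthonormal basis of exponentials. Fuglede's conjecture ties this property to tiling. It is false in general, but true for some classes with extra structure. We study it for measures carried by curves and hypersurfaces. We prove that a measure comparable to length on a compact connected planar set is spectral if and only if it tiles the plane along a closed subgroup, and we determine its spectra. In every dimension, a measure on a smooth hypersurface with a curved piece that does not recur under translation is spectral if and only if it is the lift of a spectral set in a hyperplane. In particular, the area measure of a spherical cap is never spectral. We also show that the area measure of a closed Lipschitz hypersurface is never spectral.
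\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mu$ be a Borel probability measure on $\R^d$, and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. If $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$ for some $\Lambda\subset\R^d$, then $\mu$ is called a {\it spectral measure} and $\Lambda$ a {\it spectrum}. A set $\Omega$ whose normalized Lebesgue measure is spectral is called a {\it spectral set}.

\medskip

Fuglede [F] met spectral sets while looking for commuting self-adjoint realizations of the partial derivatives on a domain. He proved that a fundamental domain of a lattice is spectral, and conjectured that the spectral sets are exactly the translational tiles. Both implications fail for $d\ge3$ ([T], [KM]) and, by recent work, in the plane [Z]. The conjecture survives under structural hypotheses. It holds for convex bodies [LM]. Fu, He and Lau [FHL] took self-similarity as the hypothesis and treated several families of self-similar tiles on the line, and An and Lai [AL] continued their work. Since Jorgensen and Pedersen [JP] found a spectral Cantor measure, the underlying question has been asked for all measures, with tiling understood as a convolution identity (see [GL]):

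\medskip

{\it Which measures are spectral, and must they tile?}

\medskip

We take up this question for the most classical singular measures, those on curves and hypersurfaces. There is a simple source of examples. Suppose that a linear map $P:\R^d\to\R^{d-1}$ is injective off a $\mu$-null set and carries $\mu$ to normalized Lebesgue measure on a set $\Omega$. We then call $\mu$ a {\it lift} of $\Omega$. If $\Lambda$ is a spectrum of $\Omega$, then $P^{T}\Lambda$ is a spectrum of $\mu$. Thus each spectral tile of [FHL] or [AL] gives a spectral measure on any graph over it. The L-shaped union of two segments in [LLP] and the weighted circular arc in [LL] are lifts of an interval.

\medskip

The converse has been studied only for special shapes. Unions of two segments are treated in [LLP], [KW] and [KSW]. Kolountzakis and Lai [KL] showed that length on a closed polygon or on two crossing segments is not spectral. The boundary of a smooth convex body of positive curvature does not even admit a frame of exponentials [ILLW], and neither does a hemisphere [CL]. Frames cannot decide the general case, because they exist on compact pieces of smooth graphs [Le] and on boundaries of polytopes [ILLW].

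\medskip

Our first theorem settles the problem for connected planar sets of finite length. No smoothness is assumed. We write $\HH^1$ for length.

\begin{theorem}\label{th1.1}
Let $\Gamma\subset\R^2$ be compact and connected with $0<\HH^1(\Gamma)<\infty$. Let $\mu=\rho\,\HH^1|_\Gamma$ be a probability measure, with $\rho$ and $1/\rho$ bounded. The following are equivalent.

\smallskip
(i) $\mu$ is a spectral measure.

\smallskip
(ii) For some $u\in\R^2$, the map $x\mapsto u\cdot x$ sends $\Gamma$ one-to-one onto an interval of length $1$ and carries $\mu$ to Lebesgue measure on that interval.

\smallskip
(iii) $\mu$ tiles the plane along a closed subgroup $\G$. That is, $\Gamma$ with one point removed meets each coset of $\G$ exactly once, and $\mu*m_\G$ is Lebesgue measure for a Haar measure $m_\G$ of $\G$.
\end{theorem}

In particular, normalized length on $\Gamma$ is spectral if and only if $\Gamma$ is, up to a rigid motion, the graph of a Lipschitz function $f$ with $|f'|$ constant a.e. Among regular $C^1$ arcs only the segments qualify. We can also list the spectra.

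\begin{theorem}\label{th1.2}
Suppose that the conditions of Theorem \ref{th1.1} hold and that $\Gamma$ is not a segment. Let $p$ be the difference of the endpoints of $\Gamma$, with the sign for which $u\cdot p=1$. Let $q$ be the largest integer such that $\Gamma=\Gamma_0+\{0,p/q,\dots,(q-1)p/q\}$ for a subarc $\Gamma_0$. Then the spectra of $\mu$ containing $0$ are exactly the sets
$$
\bigcup_{j=0}^{q-1}(\lambda_j+q\Z u),\qquad \lambda_0=0,\quad \lambda_j\cdot p=j .
$$
\end{theorem}

In higher dimensions we reduce the spectral problem for curved hypersurfaces to Fuglede's problem for sets. We write $\sigma_M$ for the area measure of $M$.

\begin{theorem}\label{th1.3}
Let $M\subset\R^d$, $d\ge2$, be a bounded embedded $C^\infty$ hypersurface, not necessarily connected or closed. Let $\mu=\rho\,\sigma_M$ be a probability measure, with $\rho$ and $1/\rho$ locally bounded on $M$. Suppose that $M$ has a non-empty open subset $M_0$ of non-vanishing Gaussian curvature, no non-empty open part of which is carried into $M$ by a non-zero translation.

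Then $\mu$ is spectral if and only if it is the lift of a spectral set in $\R^{d-1}$. In that case every spectrum lies in a hyperplane, and $\rho$ is not constant on $M_0$.
\end{theorem}

The hypothesis holds for every non-empty open subset of a sphere. So the area measure of a spherical cap, however small, is not spectral. Our last result needs neither smoothness nor curvature.

\begin{theorem}\label{th1.4}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary $M$. If a probability measure $\mu$ satisfies $\mu\ge c\,\sigma_M$ for some $c>0$, then $\mu$ is not spectral.
\end{theorem}

The proofs start from the support of the Fourier transform of $\sum_{\lambda\in\Lambda}\delta_\lambda$. This device goes back to Kolountzakis [K] for convex bodies and was applied to piecewise smooth curves in [KL]. We show that the support avoids every translation that makes the surface cross itself. This needs no smoothness, because we pair normal fields with tangent fields. It confines $\Lambda$ to a cone, after which a Holmgren-type theorem shrinks the support further. Finally we return to Fuglede's commuting operators $e_\lambda\mapsto\lambda_je_\lambda$. On a planar curve we show that their domain is the periodic Sobolev space, and then compute them. On a curved hypersurface we show that they are differential operators.

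\medskip

The paper is organized as follows. Section 2 contains the support lemmas. In Section 3 we find the directions in which a spectrum can go to infinity. Theorems \ref{th1.1} and \ref{th1.2} are proved in Section 4, and Theorems \ref{th1.3} and \ref{th1.4} in Section 5. Section 6 lists some cases that remain open.

\section{\bf Preliminaries}

From now on $\mu$ is a spectral measure on $\R^d$, $\Lambda$ is a spectrum with $0\in\Lambda$, and $n=d-1$. We write points as $v=(a,b)$ or $\xi=(\xi',\xi_d)$, with $a,\xi'\in\R^n$, and put $e(t)=e^{2\pi it}$. For $F\in L^2(\mu)$ let $\widehat F(\xi)=\int F\,\overline{e_\xi}\,d\mu$. On measures and test functions the hat is the usual Fourier transform. A measure is {\it dominated} by $\mu$ if it is at most a constant times $\mu$. Parseval's identity gives
\begin{equation}\label{eq2.1}
\sum_{\lambda\in\Lambda}\widehat F(\lambda-\xi)\,\overline{\widehat G(\lambda-\xi)}=\langle F,G\rangle,\qquad \xi\in\R^d .
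\end{equation}

Every measure in Section 1 satisfies $\mu(B(x_0,r))\ge cr^n$ for some $x_0$ and all $0<r\le1$. We assume this throughout. It gives a known counting bound (see [Le], [Sh]).

\begin{Lem}\label{th2.1}
For $\xi\in\R^d$, $R\ge1$ and $A\ge0$, we have $\#(\Lambda\cap B(\xi,R))\le CR^n$ and
\begin{equation}\label{eq2.2}
\sum_{|\lambda-\xi|\ge AR}\big(1+|\lambda-\xi|/R\big)^{-d}\le \frac{CR^n}{1+A}.
\end{equation}
\end{Lem}

\pf Let $F$ be the indicator of $B=B(x_0,1/(6R))$. Then $|\widehat F(\lambda-\xi)|\ge\mu(B)/2$ when $|\lambda-\xi|\le R$. By (\ref{eq2.1}) there are at most $4/\mu(B)$ such $\lambda$. Summing over dyadic annuli gives (\ref{eq2.2}). \done

Hence $\langle W,\phi\rangle=\sum_{\lambda}\widehat\phi(\lambda)$ defines a tempered distribution $W=\sum_\lambda e_{-\lambda}$. We put
$$
S=\supp W,\qquad \Theta=\big\{\lim \lambda_k/|\lambda_k|:\ \lambda_k\in\Lambda,\ |\lambda_k|\to\infty\big\}.
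$$
Then $S=-S$ and $\Theta$ is compact. If $F\mu$ has compact support, then $\sum_\lambda\widehat F(\lambda)e_\lambda=\overline W*(F\mu)$ as distributions on $\R^d$. Therefore
\begin{equation}\label{eq2.3}
\supp\sum_\lambda\widehat F(\lambda)e_\lambda\ \subset\ S+\supp(F\mu).
\end{equation}

\begin{Lem}\label{th2.2}
Let $I$ be a finite measure such that $\widehat I$ is a finite sum of products $\widehat F\cdot\overline{\widehat G}$, where $F,G\in L^2(\mu;\R^d)$ and $F\cdot G=0$ $\mu$-a.e. If $I$ equals a non-zero multiple of Lebesgue measure near $v$, then $v\notin S$.
\end{Lem}

\pf By (\ref{eq2.1}), $\sum_\lambda\widehat I(\lambda-\xi)=0$, and $\sum_\lambda|\widehat I(\lambda-\xi)|$ is bounded in $\xi$. If the test function $\phi$ is supported near $v$, then $\widehat\phi*\widehat I=\widehat{\phi I}=c\widehat\phi$ with $c\neq0$. Fubini's theorem gives $\sum_\lambda\widehat\phi(\lambda)=0$. \done

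The next two lemmas say that a translation which produces a crossing is not in $S$.

\begin{Lem}\label{th2.3}
Let $f_1,f_2$ be Lipschitz functions on open sets $B_1,B_2\subset\R^n$, and suppose that the area measures of their graphs are dominated by $\mu$. Put $g_a(y)=f_1(y+a)-f_2(y)$. If the segment $[y_1,y_2]$ lies in $B_2\cap(B_1-a)$ and $g_a(y_1)<b<g_a(y_2)$, then $(a,b)\notin S$.
\end{Lem}

\pf Let $z=y_2-y_1$, and let $\beta$ be a smooth bump of integral $1$ supported very near $0$. Put $\psi(y)=\int_0^1\beta(y-y_1-tz)\,dt$, so that
$$
z\cdot\nabla\psi(y)=\beta(y-y_1)-\beta(y-y_2).
$$
Choose $\chi\in C_c^\infty(B_1)$ equal to $1$ near $a+\supp\psi$. Define $F,G\in L^2(\mu;\R^d)$ by letting $F\mu$ be $\chi(x)(-\nabla f_1(x),1)\,dx$ on the graph of $f_1$, and $G\mu$ be $\psi(y)(z,z\cdot\nabla f_2(y))\,dy$ on the graph of $f_2$. Since $\nabla f_1=\nabla f_2$ a.e. on $\{f_1=f_2\}$, we have $F\cdot G=0$ a.e.

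Now $\widehat F\cdot\overline{\widehat G}=\widehat I$, where $I$ is the image of $\chi(x)\psi(y)\,z\cdot(\nabla f_2(y)-\nabla f_1(x))\,dxdy$ under $(x,y)\mapsto(x-y,f_1(x)-f_2(y))$. Let $\phi$ be a test function supported near $(a,b)$, and let $\Phi(a',b')=\int_{-\infty}^{b'}\phi(a',t)\,dt$. Substituting $x=y+a'$ and integrating by parts,
\begin{align*}
\int\phi\,dI&=-\iint\psi(y)\,z\cdot\nabla_y\big[\Phi(a',g_{a'}(y))\big]\,dy\,da'\\
&=\iint\big(\beta(y-y_1)-\beta(y-y_2)\big)\Phi(a',g_{a'}(y))\,dy\,da'=-\int\phi .
\end{align*}
Lemma \ref{th2.2} applies. \done

For a unit vector $\omega$ let
$$
V(\omega,\eta,\delta)=\{v:\ 0<|v|<\delta,\ |\omega\cdot v|<\eta|v|\}.
$$
An {\it arc} is an injective path.

\begin{Lem}\label{th2.4}
Let $d=2$, and let $\alpha$ be a rectifiable arc whose length measure is dominated by $\mu$. If $\omega\cdot\alpha$ is not monotone, then $S\cap V(\omega,\eta,\delta)=\emptyset$ for some $\eta,\delta>0$.
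\end{Lem}

\pf Parametrize $\alpha$ by length and put $y=\omega\cdot\alpha$. After replacing $\omega$ by $-\omega$ if necessary, there are $s_0<t_0<s_1$ and $0<\eta<1$ with $y(t_0)-y(s_i)>\eta|t_0-s_i|$ for $i=0,1$. Move $s_0$ to a minimum point of $y(s)-\eta s$ on $[s_0,t_0]$, and $s_1$ to a minimum point of $y(s)+\eta s$ on $[t_0,s_1]$. Put $\Psi(s,t)=\alpha(t)-\alpha(s)$. Then we still have $s_0<t_0<s_1$, and
\begin{equation}\label{eq2.4}
\begin{aligned}
\omega\cdot\Psi(s_0,t)&\ge\eta|\Psi(s_0,t)|&&(s_0\le t\le t_0),\\
\omega\cdot\Psi(s,s_1)&\le-\eta|\Psi(s,s_1)|&&(t_0\le s\le s_1).
\end{aligned}
\end{equation}

Let $\Delta=\{s_0\le s\le t\le s_1\}$. The map $\Psi$ sends the diagonal side of $\Delta$ to $0$, and the other two sides to a loop based at $0$. By injectivity there is $\delta>0$ such that only the two pieces of the loop in (\ref{eq2.4}) meet $B(0,\delta)$. So the loop avoids the two opposite sectors that form $V(\omega,\eta,\delta)$. Inside $B(0,\delta)$ it meets the line $\omega^\perp$ only at $0$, where it passes from one side to the other. Hence its winding numbers about the two sectors differ by $1$. Let $U$ be a sector with winding number $k\ne0$. By Green's formula, valid for Lipschitz maps by approximation, the image under $\Psi$ of $\det D\Psi\,dsdt|_\Delta$ equals $k$ times Lebesgue measure on $U$.

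For an interval $A$, let $F_A\mu$ be the image under $\alpha$ of $\alpha'(s)\,ds|_A$. Let $J$ be the rotation by $\pi/2$. For intervals $A,B$ we have $JF_B\cdot F_A=0$ a.e., and
$$
\widehat{JF_B}(\xi)\cdot\overline{\widehat{F_A}(\xi)}=\iint_{A\times B}e(-\xi\cdot\Psi)\det D\Psi\,dsdt .
$$
Given $v\in U$, divide $[s_0,s_1]$ into consecutive intervals $A_i$ of length less than $|v|/2$. The squares $A_i\times A_i$ are mapped away from $v$. Summing over the rectangles $A_i\times A_j$ with $i<j$ and using Lemma \ref{th2.2}, we get $v\notin S$. Since $S=-S$, the other sector also misses $S$. \done

We need two facts about the analytic wave front set $WF_A$, from [H, Lemma 8.4.17 and Theorem 8.5.6]. First, if $w$ is a tempered distribution, then $WF_A(w)\subset\R^d\times K$, where $K$ is the limit cone of $\supp\widehat w$ at infinity. Second, if a real-analytic function $Q$ has a local extremum on $\supp w$ at $v$ and $dQ(v)\ne0$, then $(v,\pm dQ(v))\in WF_A(w)$. For $w=W$, such a vector $dQ(v)$ must therefore be parallel to an element of $\Theta$.

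\begin{Lem}\label{th2.5}
Let $0\le L<L'$, and suppose that $L'|\theta_d|<|\theta'|$ for all $\theta\in\Theta$. Let $\gamma$ be $L$-Lipschitz near $a_0$, and let $v_0=(a_0,\gamma(a_0))$. If near $v_0$ the set $S$ is contained in $\{b\ge\gamma(a)\}$ or in $\{b\le\gamma(a)\}$, then $v_0\notin S$.
\end{Lem}

\pf The two cases are symmetric, so consider the first. Suppose that $v_0=(a_0,b_0)\in S$. Take a small cylinder $K=\{|a-a_0|\le r,\ |b-b_0|\le(L'+1)r\}$, and put
$$
Q(a,b)=b+L'\sqrt{|a-a_0|^2+\epsilon^2}.
$$
On $S\cap\partial K$ we have $Q\ge b_0+(L'-L)r$, while $Q(v_0)=b_0+L'\epsilon$. For small $\epsilon$, the minimum of $Q$ on $S\cap K$ is thus attained in the interior of $K$. There $dQ=(s,1)$ with $|s|<L'$. This vector is parallel to no element of $\Theta$, a contradiction. \done

Finally we quote a consequence of the law of pure type [HLL] and of the uniformity theorem of Dutkay and Lai [DL].

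\begin{theorem}\label{th2.6}
A compactly supported spectral measure on $\R^n$ with a non-zero absolutely continuous part is the normalized Lebesgue measure of a set.
\end{theorem}

\section{\bf Asymptotic directions of a spectrum}

\begin{Lem}\label{th3.1}
Suppose that $S\cap V(\omega,\eta,\delta)=\emptyset$. Then

\smallskip
(a) $\#(\Lambda\cap B(\lambda_0,r))\ge cr^n$ for all $\lambda_0\in\Lambda$ and $r\ge1$;

\smallskip
(b) $\pm\omega\notin\Theta$.
\end{Lem}

\pf Take $\omega$ as the last coordinate axis. Choose non-negative Schwartz functions $\psi$ on $\R^n$ and $\psi_1$ on $\R$, both at least $1$ on the unit ball, with Fourier transforms supported in $B(0,\delta/2)$. For $\lambda_0\in\Lambda$ and $R\ge1$ put
$$
m(t)=\sum_{\lambda\in\Lambda-\lambda_0}\psi(\lambda'-t)\,\psi_1(\lambda_d/R),\qquad t\in\R^n .
$$
Let $K=\delta/(2\eta)$. If $\widehat\chi\in C_c^\infty(\{|a|>K/R\})$, then $\int m\chi=\langle W,\phi\rangle$ for a test function $\phi$ supported in
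$$
\{K/R<|a|\le\delta/2,\ |b|\le\delta/(2R)\}\subset V(\omega,\eta,\delta).
$$
So $\widehat m$ is supported in $\{|a|\le K/R\}$. Hence $m=m*\chi_R$, where $\chi_R=R^{-n}\chi_0(\cdot/R)$ and $\chi_0$ is a fixed Schwartz function with $\widehat\chi_0=1$ near $\{|a|\le K\}$. We have
$$
|\psi*\chi_R(t)|+R\,|\nabla(\psi*\chi_R)(t)|\le CR^{-n}(1+|t|/R)^{-d}.
$$
Together with (\ref{eq2.2}) this gives
\begin{equation}\label{eq3.1}
m\le C,\qquad|\nabla m|\le C/R,
\end{equation}
with $C$ independent of $R$ and $\lambda_0$.

Since $m(0)\ge1$, we have $m\ge1/2$ on a ball $B(0,c_0R)$ with $c_0\le1$. Integrating over this ball gives
$$
cR^n\le\sum_{\lambda\in\Lambda}\big(1+|\lambda-\lambda_0|/R\big)^{-d}.
$$
By (\ref{eq2.2}), for a large constant $A$ the terms with $|\lambda-\lambda_0|\ge AR$ contribute at most $cR^n/2$. This proves (a).

Next take $\lambda_0=0$ and let $R\to\infty$ in (\ref{eq3.1}). It follows that at most $C$ points of $\Lambda$ lie within distance $1$ of the line $\R\omega$. The same bound holds uniformly for all unit vectors $\tilde\omega$ near $\omega$, since the hypothesis holds for them with $\eta/2$ in place of $\eta$. Integrating in $\tilde\omega$ gives $\sum(1+|\lambda|)^{-n}<\infty$, where the sum is over the points of $\Lambda$ in an open cone around $\pm\omega$.

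If $\omega$ or $-\omega$ were in $\Theta$, this cone would contain infinitely many disjoint balls $B(\lambda_k,\epsilon|\lambda_k|)$, with $\lambda_k\in\Lambda$, $|\lambda_k|\to\infty$ and $\epsilon$ fixed. By (a) their contributions to the sum are bounded below. This proves (b). \done

For planar arcs we also need to exclude the borderline directions.

\begin{Pro}\label{th3.2}
Let $d=2$. Let $\alpha$ be a rectifiable arc, parametrized by length and not contained in a line, whose length measure is dominated by $\mu$. Then for each $\omega\in\Theta$ there is $c>0$ such that either $\omega\cdot\alpha'\ge c$ a.e. or $\omega\cdot\alpha'\le-c$ a.e.
\end{Pro}

\pf Choose three non-collinear points on $\alpha$, and a unit vector $\omega_1$ perpendicular to the line through the outer two. Then $\omega_1\cdot\alpha$ is not monotone. So $S$ misses some $V(\omega_1,\eta,\delta)$, and Lemma \ref{th3.1}(a) is available. By Lemmas \ref{th2.4} and \ref{th3.1}(b), $\theta\cdot\alpha$ is monotone for every $\theta\in\Theta$.

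Fix $\omega\in\Theta$. Reversing $\alpha$ if necessary, we have $\omega\cdot\alpha'\ge0$ a.e. Suppose that the conclusion fails. Then the essential range of $\alpha'$ contains a unit vector $\tau\perp\omega$. Since $\omega\cdot\alpha'$ is not a.e. zero, for small $\epsilon>0$ the function $(\omega-\epsilon\tau)\cdot\alpha'$ takes each sign on a set of positive measure. Hence $\omega-\epsilon\tau$ is parallel to no element of $\Theta$.

Take $\lambda_k\in\Lambda$ with $r_k=|\lambda_k|\to\infty$ and $\lambda_k/r_k\to\omega$. Let $\kappa$ be a vague limit of a subsequence of $r_k^{-1}\sum_\lambda\delta_{\lambda/r_k}$. It has the following properties.

\smallskip
(1) $\kappa(B(\xi,r))\le Cr$ and $\kappa(\overline{B(\omega,r)})\ge cr$ for all $\xi$ and all $r>0$.

(2) Near $\omega$, $\supp\kappa\subset\{\xi\cdot\tau\ge0\}$.

(3) $\widehat\kappa$ vanishes on the open double cone $V=\{|\omega_1\cdot v|<\eta|v|\}$.

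(4) $\kappa\{|\xi\cdot\tau-a|<h\}\le Ch$ for all $a\in\R$ and $h>0$.

\smallskip
\noindent Property (1) comes from Lemmas \ref{th2.1} and \ref{th3.1}(a). Property (2) holds because non-zero points of $\supp\kappa$ have their directions in $\Theta$. Property (3) follows by rescaling $V(\omega_1,\eta,\delta)$, with (\ref{eq2.2}) controlling the tails.

For (4), let $\tau_1=\alpha'(s)$ be a unit tangent vector at an interior point. Fix $A>0$ and put $l=1/(12hr_k)$. Let $F\mu$ be $e_{ar_k\tau_1}$ times length on $\alpha([s,s+l])$, so that $\|F\|^2\le Cl$. We have $\alpha(s+t)-\alpha(s)=t\tau_1+o(l)$ for $0\le t\le l$. So for large $k$, $|\widehat F(\lambda)|\ge l/2$ whenever $|\lambda|\le Ar_k$ and $|\lambda\cdot\tau_1-ar_k|\le hr_k$. By (\ref{eq2.1}) there are at most $Chr_k$ such $\lambda$, with $C$ independent of $A$ and $s$. Letting $k\to\infty$, then $A\to\infty$, and then $\tau_1\to\tau$ gives (4).

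Now let $\kappa'$ be a vague limit of the measures $E\mapsto r^{-1}\kappa(\omega+rE)$ along a sequence $r\to0$. It is non-zero, is supported in $\{\xi\cdot\tau\ge0\}$, and inherits (3), (4) and the upper bound in (1). Write $\xi=\xi_1\tau+\xi_2\omega$.

For each $b\ne0$, the cone $V$ contains a point $a\tau+b\omega$. Let $g$ be a Schwartz function with $\widehat g$ supported close enough to $b$, and project $g(\xi_2)\kappa'$ onto the $\xi_1$-axis. The result is a bounded function by (4). It vanishes on a half-line, and its Fourier transform vanishes on an interval by (3). That transform is the boundary value of a function holomorphic in a half-plane, so the projection is zero. By a partition of unity, this holds whenever $\widehat g\in C_c^\infty(\R\setminus\{0\})$.

Finally, let $\chi\in C_c(\R)$, and project $\chi(\xi_1)\kappa'$ onto the $\xi_2$-axis. This is a finite measure by (4), and we have shown that its Fourier transform vanishes off the origin. By continuity it vanishes at the origin too. Thus $\kappa'=0$, a contradiction. \done

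\begin{Pro}\label{th3.3}
Let $\Gamma\subset\R^2$ be compact, connected and not contained in a line. If $\HH^1|_\Gamma$ is dominated by a spectral measure, then $\Gamma$ is a Lipschitz graph over an interval, in suitable coordinates.
\end{Pro}

\pf Any two points $x\ne y$ of $\Gamma$ are joined by a rectifiable arc in $\Gamma$ [Fa, Chapter 3]. Fix $\omega\in\Theta$. If that arc is not a segment, then $\omega\cdot(x-y)\ne0$ by Proposition \ref{th3.2}. If it is a segment, join a point of $\Gamma$ off its line to the segment by an arc that meets it only at the end, and continue along the segment to $x$ or $y$. Proposition \ref{th3.2}, applied to this arc, again gives $\omega\cdot(x-y)\ne0$.

So $x\mapsto\omega\cdot x$ is injective on $\Gamma$, and $\Gamma$ is an arc. Now apply Proposition \ref{th3.2} to $\Gamma$ itself. \done

\section{\bf Proof of Theorems \ref{th1.1} and \ref{th1.2}}

If (ii) holds, then (iii) holds with $\G=\{v:u\cdot v\in\Z\}$. If (iii) holds, the quotient map identifies $\mu$ with a finite Haar measure on $\R^2/\G$. This group is then compact, and its characters give a spectrum. This is Fuglede's argument for lattices. It remains to prove that (i) implies (ii). For a segment this follows from Theorem \ref{th2.6}, so we assume that $\Gamma$ is not a segment.

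The hypotheses and conclusions are invariant under affine changes of coordinates. By Proposition \ref{th3.3} we may assume that $\Gamma$ is parametrized by
$$
x(t)=(t,f(t)),\quad 0\le t\le1,\qquad \operatorname{ess\,inf}f'=-1,\quad\operatorname{ess\,sup}f'=1 .
$$
Then $d\mu=m(t)\,dt$ with $m$ and $1/m$ bounded, and we regard elements of $L^2(\mu)$ as functions of $t$. Proposition \ref{th3.2} shows that $|\theta_2|<|\theta_1|$ for all $\theta\in\Theta$. By compactness there is $L'>1$ such that Lemma \ref{th2.5} applies with $L=1$, and
\begin{equation}\label{eq4.1}
L'|\lambda_2|\le|\lambda_1|\quad\text{for all but finitely many }\lambda\in\Lambda .
\end{equation}

\begin{Lem}\label{th4.1}
(a) For some $\delta>0$, $S$ contains no point $(a,b)$ with $|b|<a<\delta$.

(b) Let $0<a<1$, and put $g_a(t)=f(t+a)-f(t)$ for $0\le t\le1-a$. If $(a,g_a(t))\in S$ for some $t$, then $g_a$ is constant.
\end{Lem}

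\pf (a) Since $f$ is not monotone, Lemma \ref{th2.4} shows that $S$ misses $(0,2\delta]\times\{0\}$ for some $\delta>0$. Suppose that $(a_0,b_0)\in S$ with $0<|b_0|<a_0<\delta$. Put $\epsilon=a_0-|b_0|$ and
$$
\gamma(a)=\operatorname{sgn}(b_0)\min(a-\epsilon,\,2\delta-a),\qquad\epsilon\le a\le2\delta .
$$
The graph of $\gamma$ contains $(a_0,b_0)$. Let $s\in[0,1]$ be the least number such that the graph of $s\gamma$ meets $S$. A meeting point lies off the horizontal axis, and near it $S$ lies on one side of that graph. This contradicts Lemma \ref{th2.5}.

(b) The functions $\gamma_-(a)=\min g_a$ and $\gamma_+(a)=\max g_a$ are $1$-Lipschitz. Indeed, any subinterval of $[0,1]$ can be shrunk or enlarged within $[0,1]$ to a prescribed length, and $|f'|\le1$. By Lemma \ref{th2.3}, $S$ misses the region $\gamma_-(a)<b<\gamma_+(a)$. If $\gamma_-(a)<\gamma_+(a)$, then Lemma \ref{th2.5} also excludes the two points $(a,\gamma_\pm(a))$. \done

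Let $H_1,H_2$ be the self-adjoint operators given by $H_je_\lambda=\lambda_je_\lambda$. Their common domain is
$$
\D=\Big\{F\in L^2(\mu):\ \sum_\lambda(1+|\lambda|^2)|\widehat F(\lambda)|^2<\infty\Big\}.
$$
Termwise differentiation shows that $\D$ lies in the Sobolev space $W^{1,2}[0,1]$, and that
\begin{equation}\label{eq4.2}
F'=2\pi i\,(H_1F+f'H_2F),\qquad F\in\D .
\end{equation}

\begin{Lem}\label{th4.2}
There is a non-zero $h_0\in L^2[0,1]$ such that $\D$ is the kernel of the functional $\ell(F)=\int_0^1F'h_0\,dt$ on $W^{1,2}[0,1]$.
\end{Lem}

\pf Change the pair of eigenvalues $(\lambda_1,\lambda_2)$ to $(1,0)$ for the finitely many $\lambda$ that violate (\ref{eq4.1}) or have $|\lambda_1|<1$. Call the new operators $\tilde H_1,\tilde H_2$. Then $\tilde H_1:\D\to L^2(\mu)$ is an isomorphism, and $\|f'\tilde H_2\tilde H_1^{-1}\|\le1/L'<1$. So $\tilde H_1+f'\tilde H_2$ is also an isomorphism.

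By (\ref{eq4.2}), the map $F\mapsto F'$ from $\D$ to $L^2(\mu)$ is a finite rank perturbation of an isomorphism. It is therefore Fredholm of index $0$. Its kernel consists of the constants, since $0\in\Lambda$. Hence its range is closed of codimension $1$, and the lemma follows. \done

\begin{Lem}\label{th4.3}
$\D=\{F\in W^{1,2}[0,1]:F(0)=F(1)\}$.
\end{Lem}

\pf Let $y\in(0,1)$ lie in the support of the distribution $\ell$. We claim that $x(1)-x(y)\in S$. Suppose not, and fix a small $\epsilon>0$. Choose a smooth $F_1$ supported in $(1-\epsilon,1]$ with $F_1(1)=1$, and $F_2\in C_c^\infty(y-\epsilon,y+\epsilon)$ with $\ell(F_2)=1$. Then $F=F_1-\ell(F_1)F_2$ belongs to $\D$.

By (\ref{eq2.2}) and the Cauchy--Schwarz inequality, $\Phi=\sum_\lambda\widehat F(\lambda)e_\lambda$ converges uniformly on $\R^2$. Thus $\Phi$ is continuous and $\Phi(x(1))=F(1)=1$. Let $z=x(1)+(r,0)$ with $0<r<\epsilon$. Then $z-x(t)\notin S$ for every $t\in\supp F$. For $t$ near $1$ this is Lemma \ref{th4.1}(a), and for $t$ near $y$ it holds because $S$ is closed. By (\ref{eq2.3}), $\Phi(z)=0$. Letting $r\to0$ gives a contradiction, which proves the claim. The same argument at the other endpoint gives $x(y)-x(0)\in S$.

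By Lemma \ref{th4.1}(b), both $g_y$ and $g_{1-y}$ are constant. So $y$ is a period of the $1$-periodic extension of $f'$. Since $f'$ is not constant, its periods form a group $q^{-1}\Z$. It follows that $h_0$ is constant between consecutive multiples of $1/q$, and that
$$
\ell(F)=\sum_{j=0}^qc_jF(j/q),\qquad x(t+1/q)=x(t)+p/q,
$$
where $p=x(1)-x(0)$. Taking $F=e_\lambda$ gives
\begin{equation}\label{eq4.11}
\sum_{j=0}^qc_j\,e(j\lambda\cdot p/q)=0,\qquad\lambda\in\Lambda .
\end{equation}

Let $G$ be the indicator of $[0,1/q]$. For $0<j<q$, the translate of $G\mu$ by $jp/q$ has the form $G_j\mu$, where $G_j$ is bounded and orthogonal to $G$. By (\ref{eq2.1}) and conjugation,
$$
\sum_\lambda|\widehat G(\lambda)|^2e(j\lambda\cdot p/q)=0,\qquad0<|j|<q .
$$
Multiply (\ref{eq4.11}) by $|\widehat G(\lambda)|^2e(-k\lambda\cdot p/q)$ and sum over $\lambda$. This gives $c_k=0$ for $0<k<q$. Since $\ell$ is non-zero and annihilates constants, it is a non-zero multiple of $F\mapsto F(1)-F(0)$. \done

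\noindent{\bf Proof of Theorem \ref{th1.1}.}\ We no longer need the normalization of $f'$. After a shear and a translation we may assume that $f(0)=f(1)=0$. Lemma \ref{th4.3} and (\ref{eq4.2}) remain valid. Then $e_\xi\in\D$ exactly when $\xi\in\Z\times\R$, and in particular $\Lambda\subset\Z\times\R$.

Fix $\xi=(k,s)\in\Z\times\R$. By (\ref{eq4.2}) there is $h\in L^2[0,1]$ such that
\begin{equation}\label{eq4.3}
(H_2-s)e_\xi=\frac hm\,e_\xi,\qquad(H_1-k)e_\xi=-\frac{f'h}m\,e_\xi .
\end{equation}
Since $H_1$ and $H_2$ are real diagonal operators, every $F\in\D$ satisfies
$$
\langle(H_1-k)e_\xi,(H_2-s)F\rangle=\langle(H_2-s)e_\xi,(H_1-k)F\rangle .
$$
By (\ref{eq4.2}) and (\ref{eq4.3}), this says that $\int_0^1h\,\overline{(F\overline{e_\xi})'}\,dt=0$. The functions $F\overline{e_\xi}$ run through all periodic elements of $W^{1,2}[0,1]$, so $h$ is a constant $h(\xi)$. It is real, because $\langle H_2e_\xi,e_\xi\rangle=s+h(\xi)$.

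Let $\nu$ be the measure $dt$ on $\Gamma$. For $\xi,\zeta\in\Z\times\R$, the identity $\langle H_2e_\xi,e_{\xi+\zeta}\rangle=\langle e_\xi,H_2e_{\xi+\zeta}\rangle$ reads
\begin{equation}\label{eq4.4}
\big(h(\xi)-h(\xi+\zeta)\big)\,\widehat\nu(\zeta)=\zeta_2\,\widehat\mu(\zeta).
\end{equation}
Taking $\zeta=(0,\zeta_2)$ and letting $\zeta_2\to0$, we find that $\partial h/\partial s=-1$. So $h(k,s)=b_k-s$ for some real numbers $b_k$, and (\ref{eq4.4}) gives
\begin{equation}\label{eq4.5}
(b_k-b_{k+j}+s)\,\widehat\nu(j,s)=s\,\widehat\mu(j,s),\qquad j,k\in\Z,\ s\in\R .
\end{equation}

Let $E$ be the set of $j$ for which $\widehat\nu(j,\cdot)$ is not identically zero. Now $\widehat\nu(j,s)$ is the $j$-th Fourier coefficient of $e(-sf)$. So $E$ generates the group $q\Z$, where $1/q$ is the least period of $f$. This $q$ is the integer of Theorem \ref{th1.2}. By (\ref{eq4.5}), the difference $b_{k+j}-b_k$ is independent of $k$ when $j\in E$, and hence when $j\in q\Z$. Thus there is a real $\beta$ with
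\begin{equation}\label{eq4.6}
b_{k+q}=b_k+\beta q,\qquad k\in\Z .
\end{equation}
We conclude that $(s-\beta j)\,\widehat\nu(j,s)=s\,\widehat\mu(j,s)$ for all $j$ and $s$. For $j\notin E$ both sides are zero, by (\ref{eq4.5}).

On the other hand, $\int_0^1(\overline{e_{(j,s)}})'\,dt=0$ gives $j\,\widehat\nu(j,s)=-s\,\widehat{f'\nu}(j,s)$. Hence
$$
\widehat\mu=\widehat\nu+\beta\,\widehat{f'\nu}\quad\text{on }\Z\times\R,
$$
first for $s\ne0$ and then for $s=0$ by continuity. The function $1-(1+\beta f')/m$ is therefore orthogonal to every $e_\lambda$, so $m=1+\beta f'$. With $u=(1,\beta)$ we get $u\cdot x(t)=\int_0^tm$, which is (ii). \done

\noindent{\bf Proof of Theorem \ref{th1.2}.}\ We keep the above notation, so that $p=(1,0)$. A vector $u$ as in (ii) with $u\cdot p=1$ satisfies $m=u_1+u_2f'$. It is unique, because $f'$ is not constant. By (\ref{eq4.3}), a point $\xi\in\Z\times\R$ belongs to $\Lambda$ exactly when $h(\xi)=0$. Thus $\Lambda=\{(k,b_k):k\in\Z\}$, and this set has the stated form by (\ref{eq4.6}).

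Conversely, $f$ and $m$ have period $1/q$, so the shift $t\mapsto t+1/q\pmod1$ is unitary on $L^2(\mu)$. Let $X_j$ be its eigenspace for the eigenvalue $e(j/q)$. By (ii), the exponentials with frequencies in $q\Z u$ form an orthonormal basis of $X_0$. If $\lambda_j\cdot p=j$, then multiplication by $e_{\lambda_j}$ maps $X_0$ unitarily onto $X_j$. So each set in the statement is a spectrum. \done

\section{\bf Spectral property of hypersurfaces}

Let $M$ and $\mu$ be as in Theorem \ref{th1.3}, and suppose that $\mu$ is spectral.

\begin{Lem}\label{th5.1}
Let $x\in M_0$. Then the unit normals to $M$ at $x$ are not in $\Theta$. Moreover, $x-y\notin S$ for every $y\in M\setminus\{x\}$.
\end{Lem}

\pf Write $M$ near $x$ as the graph of a function $f$ with $f(0)=0$ and $\nabla f(0)=0$. The Hessian is non-degenerate. So the image under $\nabla f$ of a small ball $B$ contains a closed ball of radius $2\eta$ about $0$, with $0<\eta<1/2$. Given a small $a\ne0$, choose $y_\pm\in B$ with $\nabla f(y_\pm)=\pm2\eta a/|a|$. Then
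$$
f(y_\pm+a)-f(y_\pm)=\pm2\eta|a|+O(|a|^2).
$$
By Lemma \ref{th2.3}, $S$ misses $V(\omega,\eta,\delta)$ for some $\delta>0$, where $\omega$ is the normal at $x$. Lemma \ref{th3.1}(b) gives the first assertion.

For the second, write $M$ near $x$ and near $y$ as graphs of functions $f_1$ and $f_2$ over a common hyperplane. Then $x-y=(a,g_a(y_1))$ in the notation of Lemma \ref{th2.3}. If the tangent planes at $x$ and $y$ are not parallel, then $\nabla g_a(y_1)\ne0$, and that lemma applies.

If they are parallel, take the common normal as the last axis. By the first assertion, the hypothesis of Lemma \ref{th2.5} holds for some $L'>0$. By the hypothesis on $M_0$, there is $y_2$ close to $y_1$ with $g_a(y_2)\ne g_a(y_1)$. For $a'$ near $a$, Lemma \ref{th2.3} shows that $S$ misses the region strictly between the graphs of $a'\mapsto g_{a'}(y_1)$ and $a'\mapsto g_{a'}(y_2)$. So near $x-y$, the set $S$ lies on one side of the first graph. That graph has slope $0$ at $a$, and Lemma \ref{th2.5} gives $x-y\notin S$. \done

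\noindent{\bf Proof of Theorem \ref{th1.3}.}\ A lift of a spectral set is spectral, as noted in Section 1. For the converse, fix $x_0\in M_0$. Write $M_0$ near $x_0$ as the graph of $f$ over a ball $B$ centered at $0$, with $\nabla f(0)=0$. On this patch $d\mu=w(t)\,dt$, where $w$ and $1/w$ are bounded. We regard functions on $B$ as functions on $M$, extended by zero.

By Lemma \ref{th5.1} there is $L'>0$ such that $L'|\lambda_d|\le|\lambda'|$ for all but finitely many $\lambda\in\Lambda$. Shrink $B$ so that $|\nabla f|\le L'/4$. For $h\in C_c^\infty(B)$, repeated integration by parts shows that
\begin{equation}\label{eq5.1}
\widehat{h/w}\,(\xi)=\int h(t)\,e\big(-\xi'\cdot t-\xi_df(t)\big)\,dt
\end{equation}
decreases rapidly in the cone $L'|\xi_d|\le2|\xi'|$. So the expansion of $h/w$ in the basis converges to a $C^\infty$ function on $\R^d$. It follows that $w$ is smooth, after a change on a null set. Consequently $\Phi_F=\sum_\lambda\widehat F(\lambda)e_\lambda$ is smooth on $\R^d$ for every $F\in C_c^\infty(B)$. Put
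$$
HF=\sum_\lambda\lambda_d\widehat F(\lambda)e_\lambda=\frac1{2\pi i}\,\partial_d\Phi_F\big|_M .
$$

By Lemma \ref{th5.1} and (\ref{eq2.3}), $\Phi_F$ vanishes near each point of $M\setminus\supp F$. So $H$ maps $C_c^\infty(B)$ linearly into itself and does not enlarge supports. By Peetre's theorem [P], such a map is locally a differential operator with smooth coefficients. We shrink $B$ so that it has finite order.

We claim that the order is at most $1$. For $F\in C_c^\infty(B)$ and $s\in\R^n$,
$$
\|H(Fe_{(s,0)})\|^2=\sum_\lambda\lambda_d^2\,|\widehat F(\lambda'-s,\lambda_d)|^2\le C_F(1+|s|)^2 .
$$
Here the terms with $|\lambda|\le C(1+|s|)$ are bounded by (\ref{eq2.1}), and the others by the rapid decrease of (\ref{eq5.1}). An operator of higher order would violate this bound, which proves the claim.

The formal adjoint of $H$ in $L^2(w\,dt)$ thus has the form $A(t)\cdot\nabla+A_0(t)$. The identity $\langle HF,e_\lambda\rangle=\lambda_d\langle F,e_\lambda\rangle$ shows that
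$$
2\pi i\,A(t)\cdot\big(\lambda'+\lambda_d\nabla f(t)\big)+A_0(t)=\lambda_d,\qquad t\in B,\ \lambda\in\Lambda .
$$
The choice $\lambda=0$ gives $A_0=0$. Putting $t=0$ and taking real parts, we obtain $\lambda_d=c\cdot\lambda'$ for a fixed $c\in\R^n$. So $\Lambda$ lies in a hyperplane, whose unit normal $z$ is not tangent to $M$ at $x_0$.

Let $P$ be the orthogonal projection onto this hyperplane. Each $e_\lambda$ is a function of $Px$. Hence $F\mapsto F\circ P$ maps $L^2(P_*\mu)$ onto $L^2(\mu)$, and $P_*\mu$ is spectral. In particular, each coordinate function agrees a.e. with a function of $Px$, so $P$ is injective off a $\mu$-null set. Near $x_0$, the restriction of $P$ to $M$ is a diffeomorphism. So $P_*\mu$ has a non-zero absolutely continuous part, and Theorem \ref{th2.6} shows that $\mu$ is the lift of a spectral set.

Finally, it follows that near $x_0$ the density $\rho$ is a constant multiple of $|z\cdot N|$, where $N$ is the unit normal of $M$. This function is not constant, because the Gauss map is open at $x_0$. \done

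\noindent{\bf Proof of Theorem \ref{th1.4}.}\ Suppose that $\mu$ is spectral. We first show that $S$ contains no non-zero $v\in\Omega-\Omega$. The connected set $\Omega-v$ meets $\Omega$ and is not contained in it. So there is $y_1\in M$ with $y_1+v\in\Omega$. A point $y_2\in M$ that maximizes $v\cdot y$ satisfies $y_2+v\notin\overline\Omega$.

Choose a bounded real function $\psi$ on $M$, supported very near $y_1$ and $y_2$, with integral $1$ near $y_1$ and $-1$ near $y_2$. Since $M$ is connected, Poincar\'e's inequality gives $|\int\phi\psi\,d\sigma_M|\le C\|\nabla_M\phi\|_{L^2(\sigma_M)}$ for smooth $\phi$. So there is a tangent field $X\in L^2(\sigma_M;\R^d)$ with
$$
\int X\cdot\nabla\phi\,d\sigma_M=\int\phi\psi\,d\sigma_M\qquad\text{for all smooth }\phi .
$$
Define $F,G\in L^2(\mu;\R^d)$ by $F\mu=-N\sigma_M$ and $G\mu=X\sigma_M$, where $N$ is the outer unit normal. Then $F\cdot G=0$ a.e., and the divergence theorem gives $\widehat F(\xi)=2\pi i\xi\,\widehat{1_\Omega}(\xi)$. Hence
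$$
\widehat F(\xi)\cdot\overline{\widehat G(\xi)}=\widehat{1_\Omega}(\xi)\int e_\xi\psi\,d\sigma_M=\widehat I(\xi),\qquad I(z)=\int1_\Omega(y+z)\psi(y)\,d\sigma_M(y).
$$
As $I=1$ near $v$, Lemma \ref{th2.2} shows that $v\notin S$.

Thus near the origin $W$ is a finite combination of derivatives of $\delta_0$. Take a non-zero test function $\phi$ supported there, with $\widehat\phi\ge0$. Then $\sum_\lambda\widehat\phi(\lambda-\xi)=\langle W,\phi e_\xi\rangle$ is a polynomial in $\xi$. It is bounded by Lemma \ref{th2.1}, so it is a positive constant. But the same lemma shows that its integral over $B(0,R)$ is $O(R^{d-1})$. This is a contradiction. \done

\section{\bf Remarks}

Connectedness in Theorem \ref{th1.1} and the condition on translates in Theorem \ref{th1.3} cannot be dropped. Let $\nu$ be the measure $dt$ on the graph of $t^2$, $0\le t\le1$, and let $\mu$ be the average of $\nu$ and its translate by $(0,1)$. Then $\Z\times\{0,1/2\}$ is a spectrum of $\mu$, but $\mu$ is not a lift. For disconnected planar sets we have only necessary conditions, such as Proposition \ref{th3.3}.

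\medskip

The lower bound on $\rho$ in Theorem \ref{th1.1} excludes, for instance, the measure $dt$ on a semicircle, which is spectral and satisfies (ii). For smooth arcs with a suitable curved piece, such densities are covered by Theorem \ref{th1.3}. We have not treated rough arcs with degenerate densities.

\medskip

Our support lemmas rely on crossings, which are stable only in codimension one. They say nothing about the following case.

\medskip

{\bf Q1}. Let $\mu$ be a spectral measure comparable to length on a rectifiable arc in $\R^3$. Does some linear functional carry $\mu$ injectively to Lebesgue measure on an interval?

\medskip

In the plane, Lemma \ref{th4.3} disposes of flat pieces and of pieces that recur under translation. It rests on the fact that an arc has only two boundary points, and we have no substitute in higher dimensions.

\medskip

{\bf Q2}. Let $\mu=\rho\,\sigma_M$ be spectral, where $M\subset\R^d$ is a connected oriented Lipschitz hypersurface with unit normal $N$, and $\rho$ and $1/\rho$ are bounded. Is there a vector $z$ such that $\rho=z\cdot N$ a.e.?

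\end{document}
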